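# The Casas-Alvero conjecture for polynomials with few distinct roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $r$, we prove the Casas-Alvero conjecture for polynomials with at most $r$ distinct roots in all degrees beyond an explicit bound. This was known only for $r\le 4$. A counterexample of degree $n$ must have at least $(1-o(1))\log_2\log n$ distinct roots, and at least $(\log n)^{1-\varepsilon}$ for almost all $n$. We also give an asymptotically sharp lower bound for the number of derivatives that are coprime to a polynomial with $r$ distinct roots. The main tool is a uniform estimate of Skolem–Mahler–Lech type for Taylor coefficients of polynomials.

## 1. Introduction

The Casas-Alvero conjecture [CA] says that a polynomial $f$ of degree $n$ in characteristic zero that shares a root with each of $f',\dots,f^{(n-1)}$ has only one distinct root. The coefficients of $f$ generate a field that embeds in $\mathbb C$, so we work over $\mathbb C$. A *counterexample* is a polynomial that satisfies the hypothesis and has at least two distinct roots.

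### Previous results

Most known results concern special degrees. Graf von Bothmer, Labs, Schicho and van de Woestijne [GLSW] proved the conjecture in degrees $p^k$ and $2p^k$ for $p$ prime. For $3\le d\le7$ it holds in degree $dp^k$ outside explicit finite sets of primes [DJ, CS, CLO], and it holds in degree $12$ [CLO]. The first open degree is $20$.

Massri [Mas] and Ghosh [G1] proved that in certain degrees, which form a set of density zero, there are only finitely many counterexamples up to affine equivalence. Ghosh also bounds the dimension of the set of counterexamples by $n^{21/40}$ for large $n$. The argument for the full conjecture in [G2] is, in its current version, conditional.

Much less is known in arbitrary degree. A counterexample has:

- at least five distinct roots (Laterveer and Ounaïes [LO]; see [CLO, Theorem 13]);
- no set of two roots that supplies a common root for every derivative (Draisma and Knopper [DJ, Proposition 6]);
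- at least four terms when expanded at the mean of its roots (Marashdeh [Mar]).

To our knowledge, five is the best previous lower bound for the number of distinct roots that is valid in all large degrees.

### New results

Throughout, $m$ is the largest multiplicity of a root of $f$, and $q(n)$ is the largest prime power dividing $n$.

**Theorem 1.** *Let $f$ be a counterexample of degree $n$ with exactly $r$ distinct roots. Then*
$$q(n)\le n-m<(4r^3)^r\qquad\text{and}\qquad n<(4r^3)^{\,r2^{r-1}}.$$
*In particular, for each $r$ the conjecture holds for polynomials with at most $r$ distinct roots in all but finitely many degrees.*

Thus, as $n\to\infty$, a counterexample satisfies
$$r\ge(1-o(1))\log_2\log n\qquad\text{and}\qquad r\ge\Big(\frac13-o(1)\Big)\frac{\log q(n)}{\log\log q(n)}.$$
By Dickman's theorem on smooth numbers, the second bound gives $r\ge(\log n)^{1-\varepsilon}$ on a set of degrees of density one, for each $\varepsilon>0$. For fixed $r$, Theorem 1 reduces the conjecture in all degrees to a finite computation.

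The method also allows an arbitrary extra factor.

**Theorem 2.** *Let $r\ge2$ and let*
$$f=g\cdot\prod_{i=1}^r(X-a_i)^{m_i},\tag{1}$$
*where the $a_i$ are distinct, $m_i\ge1$, and $g$ is any nonzero polynomial of degree $e$. If $f$ is a counterexample of degree $n$, then*
$$q(n)\le n-m\le\big(4(r+e)\big)^{2r+2}(r!+e).$$

So for fixed $r$ and large $n$, the conjecture holds for every polynomial (1) with $\deg g\le q(n)^{1/(2r+4)}$.

The conjecture asks for one derivative coprime to $f$. When $n-m$ is large, we obtain asymptotically the best possible number.

**Theorem 3.** *Let $f$ have degree $n$ and exactly $r\ge2$ distinct roots. Then*
$$\#\{1\le j\le n-1:\ \gcd(f,f^{(j)})=1\}\ \ge\ \frac{n-m}{r-1}-4r^2(n-m)^{1-1/r}.$$

The main term is sharp. For $f=X^m(X^{r-1}-1)^m$, only $m=(n-m)/(r-1)$ of the derivatives $f',\dots,f^{(n-1)}$ are nonzero at the root $0$.

All three theorems come from the following estimate. It is uniform in the positions and the multiplicities of the roots.

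**Theorem 4.** *Let $f$ be any polynomial of the form (1), with $r\ge2$ and degree $n$. For all $y\in\mathbb C$ with at most one exception, the following holds. Let $k\in\{r-1,r\}$ be the number of $a_i$ different from $y$. Then every set $J$ of $L$ consecutive integers in $[\operatorname{ord}_yf,\,n]$ satisfies*
$$\#\{j\in J:\ f^{(j)}(y)=0\}\le 8\,(k!+e)^{1/(k+1)}L^{k/(k+1)}.$$

The example above shows that the exceptional point is needed.

We do not prove the full conjecture, and we do not settle any new degree completely. The constants are large: for example, Theorem 1 excludes five distinct roots once $q(n)\ge500^5$.

### Method

The Taylor coefficients of $f$ at $y$ are governed by a linear recurrence of order $k$ with polynomial coefficients. There are Skolem–Mahler–Lech theorems for such recurrences [Béz, Met, BBY]. They describe the zeros of a fixed infinite sequence, so they give no information about a sequence that is eventually zero.

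We replace the index of the recurrence by an indeterminate and solve the resulting equation by Mellin transforms. A zero estimate for these generic solutions shows that most patterns of $k$ indices can occur only rarely among the vanishing coefficients. Double counting then bounds the number of zeros. The argument can fail only if the roots of $f$ are nearly invariant under a map $z\mapsto y+\lambda(z-y)$ with $\lambda\ne1$. A commutator argument shows that this happens for at most one $y$.

Lemma 6 is modelled on the Wronskian method of Bombieri, Mueller and Zannier [BMZ] and of Evertse and Zannier [EZ]. Lemma 9 uses the Wronskian argument of Brownawell and Masser [BM]. Lemma 10 is the valuation argument of [GLSW, DJ]. We prove everything we use.

## 2. Translates of rational functions

**Lemma 5.** *Let $B_1,\dots,B_M\in\mathbb C(x)$ be linearly independent over $\mathbb C$, and let $h_1,\dots,h_M$ be distinct integers. Then $\det\big(B_\nu(x+h_l)\big)_{l,\nu}\ne0$.*

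*Proof.* Expand in Laurent series at $x=\infty$. By Gaussian elimination over $\mathbb C$, we may assume that $B_\nu=x^{d_\nu}(1+O(1/x))$ with distinct integers $d_\nu$. Taylor's formula gives
$$B_\nu(x+h)=\sum_{b\ge0}h^b\,x^{d_\nu-b}\Big(\binom{d_\nu}{b}+O(1/x)\Big).$$

Replace row $l$ by the divided difference in $h$ at the nodes $h_1,\dots,h_l$. This is an invertible triangular operation on the rows. The divided difference kills $h^b$ for $b<l-1$ and sends $h^{l-1}$ to $1$. So the $(l,\nu)$ entry becomes
$$x^{d_\nu-l+1}\Big(\binom{d_\nu}{l-1}+O(1/x)\Big).$$
The new determinant is therefore a power of $x$ times $\det\big(\binom{d_\nu}{l-1}\big)+O(1/x)$. The determinant of binomial coefficients is a nonzero multiple of the Vandermonde determinant of the $d_\nu$, so it is nonzero. ∎

**Lemma 6.** *Let $\rho_1,\dots,\rho_k\in\mathbb C(x)$ be linearly independent over $\mathbb C$, and let $\alpha_1,\dots,\alpha_k\in\mathbb C^*$. For $h\in\mathbb Z$ put*
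$$w_h=\big(\alpha_1^{-h}\rho_1(x+h),\ \dots,\ \alpha_k^{-h}\rho_k(x+h)\big)\in\mathbb C(x)^k.$$
*Then every proper $\mathbb C(x)$-subspace of $\mathbb C(x)^k$ contains $w_h$ for fewer than $k!$ integers $h$.*

*Proof.* Let $c_1,\dots,c_k\in\mathbb C(x)$ be not all zero, and let $H$ be the set of integers $h$ with
$$\sum_i c_i(x)\,\alpha_i^{-h}\rho_i(x+h)=0.\tag{2}$$
We must show that $|H|<k!$. Renumber so that the nonzero $c_i$ are $c_1,\dots,c_\kappa$, and put
$$W(x,z)=\det\big(c_i(x+b)\,\rho_i(z+b)\big)_{0\le b<\kappa,\ 1\le i\le\kappa}.$$

Let $h\in H$. Replacing $x$ by $x+b$ in (2) shows that, at $z=x+h$, this matrix kills the nonzero vector $(\alpha_i^{-h})_{i\le\kappa}$. Hence $W(x,x+h)=0$.

On the other hand, $W\neq0$. Indeed, $c_i(x+b)/c_i(x)$ takes the value $1$ at $x=\infty$. So $W/(c_1(x)\cdots c_\kappa(x))$ takes the value $\det(\rho_i(z+b))$ there, and this is nonzero by Lemma 5.

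Expanding the determinant gives
$$W(x,z)=\sum_{\nu=1}^M A_\nu(x)B_\nu(z)$$
with rational functions $A_\nu,B_\nu$ and $1\le M\le\kappa!$. Choose such an expression with $M$ minimal. Then the $A_\nu$ are nonzero and the $B_\nu$ are linearly independent over $\mathbb C$.

If $H$ contained distinct integers $h_1,\dots,h_M$, the matrix $(B_\nu(x+h_l))$ would kill the vector $(A_\nu(x))$. This contradicts Lemma 5. So $|H|<M\le k!$. ∎

## 3. Counting vanishing coefficients

In this section $k\ge1$, the numbers $\alpha_1,\dots,\alpha_k$ are distinct and nonzero, and
$$F_0(t)=\prod_{i=1}^k(t-\alpha_i)^{m_i}=\sum_j v_jt^j,\qquad m_i\ge1.$$
Put $N=\deg F_0$, and set $v_j=0$ for $j\notin[0,N]$.

Let
$$Q=\prod_i(t-\alpha_i)=\sum_b Q_bt^b,\qquad P=tQF_0'/F_0=\sum_b P_bt^b.$$
Both are polynomials of degree $k$, with $Q_0\ne0$ and $P_0=0$. Comparing coefficients of $t^{j+k}$ in $tQF_0'=PF_0$ gives, for all $j\in\mathbb Z$,
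$$\sum_{b=0}^k\lambda_b(j)\,v_{j+b}=0,\qquad\text{where }\ \lambda_b(x)=(x+b)\,Q_{k-b}-P_{k-b}.\tag{3}$$
In particular $\lambda_k(x)=(x+k)Q_0$. Put $V(j)=(v_j,\dots,v_{j+k-1})^T$.

**Lemma 7.** *$V(j)\neq0$ for $0\le j\le N$.*

*Proof.* For $j\ge0$ we have $\lambda_k(j)\ne0$. So by (3), $V(j)=0$ implies $V(j+1)=0$. But $V(N)\neq0$. ∎

**Proposition 8.** *Let $G=\sum_b G_bt^b$ be a nonzero polynomial of degree $e$, and let $F=GF_0=\sum_j u_jt^j$. Suppose that $F(\alpha_1t),\dots,F(\alpha_kt)$ are linearly independent over $\mathbb C$. Then every set $J$ of $L$ consecutive integers in $[0,\deg F]$ satisfies*
$$\#\{j\in J:u_j=0\}\le8\,(k!+e)^{1/(k+1)}L^{k/(k+1)}.$$

*Proof.* **Step 1: generic solutions of the recurrence.** Define a linear map $\mathcal M:\mathbb C[t]\to\mathbb C(x)$ by $\mathcal M[t^l]=1/(l-x)$. For $\operatorname{Re}x<0$ this is integration over $[0,1]$ against $t^{-x-1}\,dt$. The map is injective, by uniqueness of partial fractions. Put
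$$\sigma_i=\mathcal M[F_0(\alpha_it)],\qquad \rho_i=\mathcal M[F(\alpha_it)].$$
By hypothesis the $\rho_i$ are linearly independent over $\mathbb C$. Since $F=GF_0$,
$$\rho_i(x)=\sum_{b=0}^eG_b\,\alpha_i^b\,\sigma_i(x-b).\tag{4}$$

We claim that
$$\sum_{b=0}^k\lambda_b(x)\,\alpha_i^{-b}\sigma_i(x+b)=0.\tag{5}$$
The left side equals the finite sum
$$\sum_{j\in\mathbb Z}\frac{\alpha_i^j}{j-x}\sum_{b=0}^k\lambda_b(x)\,v_{j+b}.$$
By (3), we may replace $\lambda_b(x)$ here by $\lambda_b(x)-\lambda_b(j)=(x-j)Q_{k-b}$. The sum becomes
$$-\sum_bQ_{k-b}\sum_j\alpha_i^jv_{j+b}=-\sum_bQ_{k-b}\,\alpha_i^{-b}F_0(\alpha_i)=0.$$
This proves (5).

**Step 2: iterating the recurrence.** Let $x$ be an integer or an indeterminate. Suppose a sequence $(\xi_h)_{h\ge0}$ satisfies
$$\sum_{b=0}^k\lambda_b(x+h)\,\xi_{h+b}=0\qquad(h\ge0),$$
and write $\Xi_h=(\xi_h,\dots,\xi_{h+k-1})^T$. Since $\lambda_k(x)=(x+k)Q_0$, we have
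$$(x+h+k)\,\Xi_{h+1}=A(x+h)\,\Xi_h,$$
where $A$ is a fixed $k\times k$ matrix of polynomials of degree at most $1$.

Put $\pi_h(x)=\prod_{l=0}^{h-1}(x+l+k)$. Let $K_h(x)$ be the first row of $A(x+h-1)\cdots A(x)$, the empty product being the identity. Then $\pi_h(x)\xi_h=K_h(x)\Xi_0$, and the entries of $K_h$ have degree at most $h$. Define
$$R_h=\sum_{b=0}^eG_b\,\frac{\pi_{h+e}}{\pi_{h+e-b}}\,K_{h+e-b}.$$
This is a row of polynomials of degree at most $h+e$. It does not depend on the sequence, and
$$\pi_{h+e}(x)\sum_{b=0}^eG_b\,\xi_{h+e-b}=R_h(x)\,\Xi_0.$$

We apply this twice. First take $x=j\in\mathbb Z$ and $\xi_h=v_{j+h}$, which is allowed by (3). This gives
$$\pi_{h+e}(j)\,u_{j+h+e}=R_h(j)\,V(j).\tag{6}$$
Next take $x$ an indeterminate and $\xi_h=\alpha_i^{-h}\sigma_i(x+h)$, which is allowed by (5). Let $w_h$ be as in Lemma 6, and let $S$ be the matrix $\big(\alpha_i^{-b}\sigma_i(x+b)\big)_{0\le b<k,\,1\le i\le k}$. Using (4), we get
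$$\pi_{h+e}(x)\,w_{h+e}=R_h(x)\,S.\tag{7}$$

**Step 3: free patterns of zeros are rare.** Call a $k$-element set $H\subset\mathbb Z$ *free* if the vectors $w_h$, $h\in H$, are linearly independent over $\mathbb C(x)$. Since
$$w_{h+1}(x)=w_h(x+1)\operatorname{diag}(\alpha_1^{-1},\dots,\alpha_k^{-1}),$$
every translate of a free set is free. Let
$$Z=\{j\in J:\ j\ge e,\ u_j=0\}.$$

Fix an integer $\ell\ge1$ and a free set $H\subset[0,\ell-1]$ containing $0$. By (7), the polynomial $\Delta_H=\det(R_h)_{h\in H}$ is nonzero. Its degree is at most $k(\ell+e)$.

Suppose that $j+H\subset Z$. Then $j\in Z$, so $0\le j-e\le N$, and $V(j-e)\ne0$ by Lemma 7. By (6), every row $R_h(j-e)$ with $h\in H$ kills $V(j-e)$. Hence $\Delta_H(j-e)=0$. So at most $k(\ell+e)$ translates of $H$ lie in $Z$.

There are at most $\binom{\ell-1}{k-1}\le\ell^{k-1}/(k-1)!$ choices of $H$. Consequently, the number of ordered $k$-tuples in $Z$ that form a free set of diameter less than $\ell$ is at most
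$$k^2\ell^{k-1}(\ell+e).\tag{8}$$

**Step 4: double counting.** Put $E=k!+e$ and $\theta=(E/L)^{1/(k+1)}$. We must show that $J$ contains at most $8\theta L$ zeros, so we may assume $\theta<1$.

Take $\ell=\lceil E/\theta\rceil=\lceil\theta^kL\rceil$. Then
$$e<\ell\le L,\qquad E/\theta\le\ell\le2\theta^kL.$$
Split $J$ into $T=\lceil L/\ell\rceil\le2L/\ell$ blocks of at most $\ell$ consecutive integers. Let $z_\nu$ be the number of elements of $Z$ in block $\nu$, and write $a_+=\max(a,0)$.

In one block, choose $k$ elements $h\in Z$ in succession, each with $w_h$ outside the span of the earlier vectors. By Lemma 6, there are at least $(z_\nu-k!)_+$ choices at each step. Comparing with (8) gives
$$\sum_\nu(z_\nu-k!)_+^k\le2k^2\ell^k.$$
By Hölder's inequality and the bound $2k^2\le3^k$,
$$\sum_\nu(z_\nu-k!)_+\le\Big(\frac{2L}{\ell}\Big)^{1-1/k}(2k^2)^{1/k}\ell=2L\Big(\frac{k^2\ell}{L}\Big)^{1/k}\le2(2k^2)^{1/k}\theta L\le6\theta L.$$
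At most $e$ elements of $J$ are smaller than $e$. So the number of zeros in $J$ is at most
$$e+k!\,T+6\theta L\le ET+6\theta L\le8\theta L.\qquad∎$$

## 4. Proof of Theorem 4

Let $f$ be as in (1), and let $s\le r+e$ be its number of distinct roots. For $y\in\mathbb C$ put
$$F_y(t)=f(y+t)/t^{\operatorname{ord}_yf}.$$
Let $\alpha_1,\dots,\alpha_k$ be the nonzero numbers among the $a_i-y$. Then $k\ge1$, and $F_y=GF_0$ as in Section 3, with $\deg G\le e$. The coefficients of $F_y$ are the numbers $f^{(j)}(y)/j!$ for $\operatorname{ord}_yf\le j\le n$.

Call $y$ *degenerate* if $F_y(\alpha_1t),\dots,F_y(\alpha_kt)$ are linearly dependent over $\mathbb C$. Proposition 8 proves the required estimate at every nondegenerate point. It remains to control the degenerate points.

Put $\mu(z)=\operatorname{ord}_zf$. For an affine bijection $\varphi$ of $\mathbb C$, define
$$\delta(\varphi)=\sum_{z\in\mathbb C}|\mu(\varphi(z))-\mu(z)|.$$
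Then $\delta(\varphi^{-1})=\delta(\varphi)$, and the triangle inequality gives $\delta(\varphi\psi)\le\delta(\varphi)+\delta(\psi)$.

**Lemma 9.** *If $y$ is degenerate, there is an affine bijection $\varphi$ whose only fixed point is $y$ and which satisfies $\delta(\varphi)\le2r(r-2)s$.*

*Proof.* Renumber so that $F_y(\alpha_1t),\dots,F_y(\alpha_\kappa t)$ is a minimal dependent family. Then $2\le\kappa\le r$. Divide these polynomials by their greatest common divisor, obtaining $\Phi_1,\dots,\Phi_\kappa$. They all have the same degree $d$, each has at most $s$ distinct roots, and no point is a root of all of them.

By minimality, any $\kappa-1$ of the $\Phi_i$ are linearly independent and span the same space. So the Wronskians of these subfamilies are nonzero constant multiples of one nonzero polynomial $W$, and $\deg W\le(\kappa-1)d$.

At a point $z$, compute $W$ by omitting a $\Phi_i$ that does not vanish at $z$. Only derivatives of order at most $\kappa-2$ occur, so
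$$\operatorname{ord}_zW\ge\sum_{i=1}^\kappa\big(\operatorname{ord}_z\Phi_i-(\kappa-2)\big)_+.$$
Summing over $z$ gives $(\kappa-1)d\ge\kappa\big(d-(\kappa-2)s\big)$. Hence
$$d\le\kappa(\kappa-2)s\le r(r-2)s.$$

The function $f(y+\alpha_1t)/f(y+\alpha_2t)$ is a constant multiple of $\Phi_1/\Phi_2$. It therefore has at most $2d$ zeros and poles in total, counted with multiplicity. This says that $\delta(\varphi)\le2d$ for
$$\varphi(z)=y+\frac{\alpha_1}{\alpha_2}(z-y).$$
Since $\alpha_1\ne\alpha_2$, the only fixed point of $\varphi$ is $y$. ∎

If there is at most one degenerate point, Theorem 4 follows. Suppose there are two, with maps $\varphi$ and $\psi$ from Lemma 9. We show that $n$ is then so small that the estimate is trivial.

The maps $\varphi$ and $\psi$ do not commute, because their unique fixed points differ. So $\tau=\varphi\psi\varphi^{-1}\psi^{-1}$ is a nontrivial translation, and $\delta(\tau)\le8r(r-2)s$.

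The $\tau$-orbit of a root of multiplicity $m$ is infinite in both directions. Along it, $\mu$ rises from $0$ to $m$ and returns to $0$. Hence $\delta(\tau)\ge2m$, and so $m\le4r(r-2)s$. Since $s\le r(1+e)$ and $r\geq 2$,
$$n+1\le rm+e+1\le\big(4r^3(r-2)+1\big)(1+e)\le4r^4(1+e)\le8^r(1+e).$$
Thus $L\le n+1\le8^{k+1}(k!+e)$ for every $y$ and $J$ in the theorem. The claimed upper bound is then at least $L$, so it holds for every $y$. This proves Theorem 4. ∎

## 5. Application to the conjecture

Let $f$ be as in (1), with $s\ge2$ distinct roots. Put
$$L=n-m,\qquad J=\{m,\dots,n-1\}.$$
Choose a root $y_0$ such that the estimate of Theorem 4 holds at all other roots.

Apply Lemma 7 to the monic multiple of $F_{y_0}$, which has $s-1$ distinct roots, all nonzero. It shows that any $s-1$ consecutive integers in $J$ include some $j$ with $f^{(j)}(y_0)\ne0$. Therefore
$$\#\{j\in J:\gcd(f,f^{(j)})=1\}\ \ge\ \Big\lfloor\frac L{s-1}\Big\rfloor-\sum_{\substack{f(y)=0\\ y\ne y_0}}\#\{j\in J:f^{(j)}(y)=0\}.\tag{9}$$

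**Proof of Theorem 3.** Here $e=0$ and $s=r$, and $k=r-1$ at every root. The inequality of arithmetic and geometric means gives
$$((r-1)!)^{1/r}\le((r-1)!)^{1/(r-1)}\le r/2.$$
By Theorem 4, each term of the sum in (9) is at most $4rL^{1-1/r}$. So the right side of (9) is at least
$$\frac L{r-1}-1-4r(r-1)L^{1-1/r}\ \ge\ \frac L{r-1}-4r^2L^{1-1/r}.\qquad∎$$

Theorem 3 gives no information when one root carries almost all of the degree. That case is handled by the valuation argument of [GLSW, DJ].

**Lemma 10.** *Let $f$ be a counterexample of degree $n$. Fix a root $a$ of multiplicity $m$, and let $q>1$ be a prime power dividing $n$. Then some nonempty set of roots other than $a$ has total multiplicity divisible by $q$. In particular, $q\le n-m$.*

*Proof.* Let $q$ be a power of the prime $p$, and extend the $p$-adic absolute value to $\mathbb C$. After an affine change of variable and multiplication by a constant, we may assume that $f$ is monic, that $a=0$, that $1$ is a root, and that every root has absolute value at most $1$.

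Write $f=\sum_{d=0}^n\binom nd b_dX^{n-d}$, with $b_0=1$. For $1\le d\le n$, the polynomial
$$\frac{d!}{n!}f^{(n-d)}=\sum_{i=0}^d\binom di b_iX^{d-i}$$
vanishes at a root of $f$. By induction on $d$, this gives $|b_d|_p\le1$.

Since $(1+X)^n\equiv(1+X^q)^{n/q}\pmod p$, the prime $p$ divides $\binom nd$ unless $q\mid d$. So the reduction of $f$ to the residue field is a polynomial in $X^q$. The multiplicity of each of its roots is therefore divisible by $q$. The roots of $f$ that reduce to $1$ form the required set. ∎

**Proof of Theorem 1.** For a counterexample, the left side in Theorem 3 is zero. Hence $L^{1/r}\le4r^2(r-1)$, and so $L=n-m<(4r^3)^r$. Lemma 10 gives $q(n)\le L$.

There are $2^{r-1}-1$ nonempty sets of roots other than $a$, and each has total multiplicity between $1$ and $L$. By Lemma 10, every prime power dividing $n$ divides one of these totals. So $n$ divides their product, and
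$$n\le L^{2^{r-1}-1}<(4r^3)^{\,r2^{r-1}}.\qquad∎$$

**Proof of Theorem 2.** Lemma 10 gives $q(n)\le L$. Put $E=r!+e$. If $L<\max(E,s)$, the upper bound is immediate.

Otherwise $\lfloor L/(s-1)\rfloor\ge L/(2s)$. Since $k\le r$ and $E\le L$, Theorem 4 bounds each term of the sum in (9) by $8L(E/L)^{1/(r+1)}$. The left side of (9) is zero, so
$$\frac L{2s}\le8sL\Big(\frac EL\Big)^{1/(r+1)}.$$
This gives $L\le(4s)^{2r+2}E$, and $s\le r+e$. ∎

Theorem 1 also gives a finiteness statement that covers all degrees at once.

**Corollary 11.** *Suppose the conjecture is false, and let $r$ be the least number of distinct roots of a counterexample. Up to affine changes of variable and constant factors, there are only finitely many counterexamples with $r$ distinct roots, in all degrees together. In particular, there are at most finitely many with five distinct roots.*

*Proof.* By Theorem 1, only finitely many tuples of multiplicities $(m_1,\dots,m_r)$ can occur. Fix one, and normalize $a_r=0$. Consider the points $(a_1:\dots:a_{r-1})\in\mathbb P^{r-2}$ for which $\prod_i(X-a_i)^{m_i}$ is a counterexample. They form a Zariski closed set, defined by the resultants of this polynomial with its derivatives.

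By minimality of $r$, this set misses the hyperplane $a_1=0$. Hence it is finite. The last assertion follows because $r\ge5$ by [CLO, Theorem 13]. ∎

## References

[BBY] J. P. Bell, S. N. Burris, K. Yeats, *On the set of zero coefficients of a function satisfying a linear differential equation*, arXiv:1105.6078.

[Béz] J.-P. Bézivin, *Une généralisation du théorème de Skolem–Mahler–Lech*, Quart. J. Math. Oxford 40 (1989).

[BM] W. D. Brownawell, D. W. Masser, *Vanishing sums in function fields*, Math. Proc. Cambridge Philos. Soc. 100 (1986).

[BMZ] E. Bombieri, J. Mueller, U. Zannier, *Equations in one variable over function fields*, Acta Arith. 99 (2001).

[CA] E. Casas-Alvero, *Higher order polar germs*, J. Algebra 240 (2001), 326–337.

[CLO] W. Castryck, R. Laterveer, M. Ounaïes, *Constraints on counterexamples to the Casas-Alvero conjecture and a verification in degree 12*, Math. Comp. 83 (2014), 3017–3037.

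[CS] M. Chellali, A. Salinier, *La conjecture de Casas Alvero pour les degrés $5p^e$*, An. Univ. Dunărea de Jos Galaţi Fasc. II 4(35) (2012), 54–62.

[DJ] J. Draisma, J. P. de Jong, *On the Casas-Alvero conjecture*, Eur. Math. Soc. Newsl. 80 (2011), 29–33.

[EZ] J.-H. Evertse, U. Zannier, *Linear equations with unknowns from a multiplicative group in a function field*, arXiv:math/0401231.

[G1] S. Ghosh, *A dimension bound towards the Casas-Alvero conjecture*, arXiv preprint (2024), version of October 2026.

[G2] S. Ghosh, *A conditional proof of the Casas-Alvero conjecture*, arXiv:2501.09272.

[GLSW] H.-C. Graf von Bothmer, O. Labs, J. Schicho, C. van de Woestijne, *The Casas-Alvero conjecture for infinitely many degrees*, J. Algebra 316 (2007), 224–230.

[LO] R. Laterveer, M. Ounaïes, *Constraints on hypothetical counterexamples to the Casas-Alvero conjecture*, arXiv:1204.0450.

[Mar] M. F. Marashdeh, *A descent-set obstruction for the Casas-Alvero conjecture*, arXiv:2608.14726.

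[Mas] C. Massri, *The Casas-Alvero conjecture for three recycled roots in degree 20*, arXiv:1806.09561.

[Met] C. Methfessel, *On the zeros of recurrence sequences with non-constant coefficients*, Arch. Math. 74 (2000).
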